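\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Time Regularity without Ellipticity]{Time Regularity for Non-Local Bellman Equations without Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
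We prove an interior modulus of continuity for the time derivative of solutions of non-local parabolic Bellman equations whose kernels have no lower bound. It applies to every solution with bounded derivatives of the order $\s$ of the equation, and it is uniform as $\s\to2$. We deduce that the Cauchy problem with smooth data has a classical solution for any bounded family of symmetric $\s$-stable operators, however degenerate, and we obtain an estimate of Evans--Krylov type along the directions in which an equation happens to be elliptic.
\end{abstract}
\subjclass{35B45, 35B65, 35K65, 35R09, 93E20}
\keywords{Regularity in time, degenerate Bellman equations, Evans--Krylov, non-local fully non-linear equations}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a player steers a jump process by choosing its kernel at each instant, and collects a running reward. The optimal expected reward solves the Bellman equation
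\begin{equation}\label{eq:intro}
u_t=\sup_a\,(L_au+f_a),\qquad L_au(x,t)=(2-\s)\int_{\R^n}\delta u(x,t;y)\frac{K_a(x,t,y)}{|y|^{n+\s}}\,dy,
\end{equation}
where $\s\in(0,2)$ and $\delta u(x,t;y)=u(x+y,t)+u(x-y,t)-2u(x,t)$.

For uniformly elliptic kernels, $0<\lambda_0\le K_a\le\Lambda$, the regularity theory goes back to L.~Caffarelli and L.~Silvestre \cite{CS1,CS2} and, in the parabolic case, to H.~Chang-Lara and G.~D\'avila \cite{CD}. H.~Chang-Lara and D.~Kriventsov \cite{CK} proved, also for non-convex operators, that $u_t$ is H\"older continuous when the data are H\"older continuous in time. Together with a theorem of J.~Serra \cite{Se}, this makes the solutions of \eqref{eq:intro} classical; see also H.~Dong and H.~Zhang \cite{DZ}. These results all rest on the Krylov--Safonov estimate, and so on the lower bound for the kernels.

A control problem has no reason to satisfy such a bound: the player may be allowed to stand still, or to jump along a single line. In this paper we remove the lower bound and show that the continuity of $u_t$ survives.

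A degenerate equation does not smooth its solutions in space. We therefore start, as the Evans--Krylov theorem does, from a solution whose derivatives of the order of the equation are bounded. In space we measure these derivatives by
\begin{equation}\label{eq:N}
N_\s u(z):=\sup_{0<\varrho\le1}m(z,\varrho)+(2-\s)\int_0^1m(z,\varrho)\frac{d\varrho}{\varrho},\qquad m(z,\varrho):=\sup_{|y|\le\varrho}\frac{|\delta u(z;y)|}{\varrho^\s},
\end{equation}
where $z=(x,t)$. For $\s=2$, a bound on $N_\s u$ is a bound on $D^2u$.

\begin{theorem}\label{thm:intro}
Let $0\le K_a\le\Lambda$, and let $K_a$ and $f_a$ be bounded and H\"older continuous in $(x,t)$, uniformly in $a$ and $y$. Let $u$ be bounded and H\"older continuous on $\R^n\times(-1,1)$. Assume that in $B_1\times(-1,1)$ it is a viscosity solution of \eqref{eq:intro}, is Lipschitz in time, and has $N_\s u$ bounded. Then $u_t$ exists at every point of $B_{1/2}\times(-\frac12,\frac12)$. For $z,z'$ in this set at parabolic distance $r\le\frac1{20}$,
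\[
|u_t(z)-u_t(z')|\le C\omega_\s(r),\qquad \omega_\s(r):=\Big(\log\log\frac1r+(2-\s)\log\frac1r\Big)^{-\gamma}.
\]
The constants $C$ and $\gamma>0$ are uniform as $\s\to2$.
\end{theorem}

The precise version, Theorem \ref{thm:main}, allows singular L\'evy measures and includes the limiting order $\s=2$. For the Cauchy problem the assumed bounds can be verified, which gives the following result.

\begin{theorem}\label{thm:intro2}
Let $\s\in(0,2)$. Let the operators $L_a$ be independent of $(x,t)$ and of one of the following two types.
\begin{enumerate}
\item $L_au=\int_{\partial B_1}\int_0^\infty\delta u(\cdot\,;\varrho\theta)\varrho^{-1-\s}d\varrho\,\pi_a(d\theta)$, where the $\pi_a$ are arbitrary non-negative measures of uniformly bounded mass.
\item $L_a$ is as in \eqref{eq:intro} with $0\le K_a(y)\le\Lambda$, and at least one of the kernels has a positive lower bound.
\end{enumerate}
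Let $g\in C^{1,1}(\R^n)$ and let $\{f_a\}$ be bounded in $C^{1,1}(\R^n\times[0,T])$. Then the bounded, uniformly continuous viscosity solution of $u_t=\sup_a(L_au+f_a)$, $u(\cdot,0)=g$, is classical in $\R^n\times(0,T)$. That is, all the integrals converge absolutely, $u_t$ is continuous, and the equation holds at every point. Locally, $u_t$ has the modulus of continuity $C\omega_*$, where
\[
\omega_*(r):=\frac{\log\log(1/r)}{\log(1/r)}.
\]
\end{theorem}

Here the $C^{1,1}$ norms include the supremum norm. Case (1) makes no non-degeneracy assumption at all. It contains the fractional truncated Laplacians of I.~Birindelli, G.~Galise and E.~Topp \cite{BGT}. After changing the sign of $u$, it also contains the evolution by the first fractional eigenvalue, which B.~Barrios, L.~Del Pezzo, A.~Quaas and J.~Rossi \cite{BDQR} studied in bounded domains. We show in addition that if all the $L_a$ dominate a fixed operator $L_0$, for instance a fractional Laplacian in some of the variables, then $L_0u$ is continuous (Theorem \ref{thm:EK}).

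The earlier results for degenerate equations that we know of give bounds for derivatives, or continuity of the solution itself. In the second order case, N.~Krylov \cite{Kr} obtained bounds for $u_t$ and $D^2u$ under his weak non-degeneracy condition, of which (2) above is a non-local analogue. For degenerate non-local equations, C.~Mou \cite{Mou} proved semiconcavity, and I.~Birindelli, G.~Galise and Y.~Sire \cite{BGS} proved H\"older estimates for a class of Isaacs operators. The recent time derivative estimates of \cite{LLYZ,LY} concern equations of $p$-Laplace type, which degenerate only where the gradient vanishes. The closest precedent for our conclusion is the continuity of the temperature in the one-phase Stefan problem, due to L.~Caffarelli and A.~Friedman \cite{CF}. That is a statement about $u_t$ for the particular equation $u_t=\max(\Delta u,0)$. In contrast with \cite{CK}, we need convexity of the operator and symmetry of the kernels. Section \ref{ss:examples} shows that, at the order $\s=2$, neither convexity nor the bound on $N_\s u$ can be dropped, and that the modulus cannot be H\"older. We do not know the optimal modulus.

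The proof follows an almost optimal trajectory. Convexity makes every increment $u(\cdot+h)-u$ almost a supermartingale along it. Near a typical point of the trajectory, $u$ almost solves a linear equation with constant coefficients, and such an equation regularizes in time however degenerate it is. This excludes concave corners of $t\mapsto u(x,t)$. The main difficulty is to exclude convex corners, because for these the supermartingale inequality points the wrong way. We reverse it at a well chosen scale, using that a symmetric L\'evy process is found near its starting point with a definite probability. The price is a correlation between the optimal control and the increments of $u$. When $\s$ is away from $2$, the bound on $N_\s u$ provides a scale at which the increments are too flat to matter. When $\s$ is close to $2$, Hilbert's inequality shows that the correlation cannot be large for all pairs of scales.

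Section \ref{sec:prelim} fixes the notation and states the main theorem precisely. Section \ref{sec:main} proves it. Section \ref{sec:app} contains the Evans--Krylov type estimate, the proof of Theorem \ref{thm:intro2} and the examples. Two lemmas on second differences and the dynamic programming principle are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $\s_0\in(0,1]$, $\Lambda\ge1$ and $\alpha\in(0,\s_0/2]$, and let $\s\in[\s_0,2]$. A constant is \emph{universal} if it depends only on $n,\s_0,\Lambda,\alpha$. The letters $C,c,\kappa$ denote positive universal constants which may change from line to line. For $z=(x,t)$ and $z'=(x',t')$ we put
\begin{align*}
d(z,z')&:=\min\big(1,\ |x-x'|+|t-t'|^{1/\s}\big),\\
\cC_T(z)&:=\{z':|x'-x|^\s\le T,\ |t'-t|\le T\},\\
\delta_\tau u(z)&:=u(x,t)-u(x,t-\tau),\qquad D_\tau u:=\delta_\tau u/\tau,\\
G(z;y,\tau)&:=\tfrac12\big(u(x+y,t-\tau)+u(x-y,t-\tau)\big)-u(x,t).
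\end{align*}
The norm $C^{0,\alpha}$ is taken with respect to $d$. Observe that $G(z;y,0)=\frac12\delta u(z;y)$, that $G(z;0,\tau)=-\delta_\tau u(z)$, and that
\begin{equation}\label{eq:dyadic}
D_\tau u-D_{2\tau}u=\delta_\tau^2u/(2\tau).
\end{equation}

\subsection{Degenerate Operators and Controlled Processes}

\begin{definition}
For $\s<2$, $\cL_\s$ is the family of operators $Lu(x)=\int\delta u(x;y)\,\nu(dy)$, where $\nu$ is a non-negative Borel measure on $\R^n\setminus\{0\}$ with
\begin{equation}\label{eq:class}
\nu(\{|y|>R\})\le(2-\s)\Lambda\max(R^{-\s},R^{-\s_0})\qquad\text{for all }R>0.
\end{equation}
The family $\cL_2$ consists of the operators $Lu=\tr(AD^2u)$ with $A\ge0$ and $\tr A\le\Lambda$.
\end{definition}

In particular $0\in\cL_\s$. For $R\le1$, \eqref{eq:class} gives
\begin{equation}\label{eq:moments}
\int_{|y|\le R}|y|^2d\nu\le2\Lambda R^{2-\s},\qquad\int_{|y|\le R}|y|^4d\nu\le2(2-\s)\Lambda R^{4-\s}.
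\end{equation}
Summing over dyadic shells we also get, for $R\le\frac12$,
\begin{equation}\label{eq:abs}
\int_{|y|\le R}|\delta u(z;y)|\,d\nu\le C(2-\s)\int_0^{2R}m(z,\varrho)\frac{d\varrho}\varrho .
\end{equation}
Hence $\int|\delta u(z;y)|\,d\nu\le C(N_\s u(z)+\sup|u|)$.

Let $\{L_a\}\subset\cL_\s$. We write $\mu^a_s$ for the law at time $s$ of the L\'evy process generated by $L_a$ and started at $0$, and set
\[
P^a_sg:=g*\mu^a_s,\qquad \cP^a_su(x,t):=\int u(x+y,t-s)\,\mu_s^a(dy).
\]
A \emph{strategy} consists of a filtered probability space, a step $h>0$, and adapted processes $a_s$ and $Y_s$ with the following properties. The control $a_s$ takes countably many values and is constant on each interval $[ih,(i+1)h)$. The process $Y$ is right continuous with $Y_0=0$. For $ih\le s<s'\le(i+1)h$, the law of $Y_{s'}-Y_s$ given $\cF_s$ is $\mu^{a_s}_{s'-s}$. The trajectory started at $z=(x,t)$ is $Z_s:=(x+Y_s,t-s)$. If $\varphi$ is smooth and bounded with bounded derivatives, Dynkin's formula reads
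\begin{equation}\label{eq:dynkin}
\E\varphi(Z_S)-\varphi(z)=\E\int_0^S(L_{a_s}\varphi-\varphi_t)(Z_s)\,ds.
\end{equation}

\begin{lemma}\label{lem:process}
For every strategy, every $a$, and $R\le1$, $\alpha\le\beta\le\s/2$, we have
\begin{gather}
\PP(|Y_s|>R)\le CsR^{-\s},\qquad\E\,d(Z_s,Z_0)^\beta\le Cs^{\beta/\s},\label{eq:exit}\\
\mu^a_\tau(\{|y|>R\})\le C\tau R^{-\s}\big((2-\s)+\tau R^{-\s}\big).\label{eq:tail}
\end{gather}
Moreover, there is a universal $c_0\in(0,\frac12]$ such that
\begin{equation}\label{eq:ball}
\mu^a_\tau(B_{\e\tau^{1/\s}})\ge c_0\e^n\qquad\text{for }0<\e\le1,\quad0<\tau\le c_0.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:dynkin} to a cutoff at scale $R$ which vanishes at $0$ and equals $1$ outside $B_R$. By \eqref{eq:class} and \eqref{eq:moments} this gives the first bound in \eqref{eq:exit}, and the second follows by integrating in $R$.

A jump larger than $R$ occurs before time $\tau$ with probability at most $C(2-\s)\tau R^{-\s}$. By \eqref{eq:moments}, the process without these jumps has fourth moment at most $C(\tau R^{2-\s})^2+C(2-\s)\tau R^{4-\s}$. This proves \eqref{eq:tail}, and the argument covers $\s=2$.

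By symmetry, $\mu^a_\tau$ is the law of $Y'-Y''$, with $Y',Y''$ independent of law $\mu^a_{\tau/2}$. By \eqref{eq:exit}, the latter gives mass at least $\frac12$ to $B_{C\tau^{1/\s}}$. Split this ball into at most $C\e^{-n}$ sets of diameter less than $\e\tau^{1/\s}$. By the Cauchy--Schwarz inequality, $Y'$ and $Y''$ lie in the same set with probability at least $c\e^n$.
\end{proof}

\subsection{Precise Statement of the Main Theorem}

We consider
\begin{equation}\label{eq:main}
u_t(z)=Iu(z):=\sup_a\big(L_{a,z}u(z)+f_a(z)\big),
\end{equation}
where $a$ ranges over an arbitrary set. If $\s<2$, then $L_{a,z}$ is the operator with measure $K_a(z,y)\nu_a(dy)$, where $\nu_a$ satisfies \eqref{eq:class} and
\[
0\le K_a\le1,\qquad|K_a(z,y)-K_a(z',y)|\le\Lambda d(z,z')^\alpha .
\]
If $\s=2$, then $L_{a,z}=\tr(A_a(z)D^2\cdot)\in\cL_2$ with $|A_a(z)-A_a(z')|\le\Lambda d(z,z')^\alpha$. Viscosity solutions are understood in the usual sense, see \cite{BI,CD}. We write $Q:=B_1\times(-1,1)$ and $Q':=B_{1/2}\times(-\frac12,\frac12)$.

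\begin{theorem}\label{thm:main}
Let $\s\in[\s_0,2]$, and let $u$ be a viscosity solution of \eqref{eq:main} in $Q$ with
\[
\|u\|_{C^{0,\alpha}(\R^n\times(-1,1))}+\sup_a\|f_a\|_{C^{0,\alpha}(Q)}+\|u_t\|_{L^\infty(Q)}+\sup_QN_\s u\le M.
\]
Then $u_t$ exists at every point of $Q'$. There are universal $C$ and $\gamma>0$ such that
\[
|u_t(z)-u_t(z')|\le CM\omega_\s(d(z,z'))\qquad\text{for }z,z'\in Q',\quad0<d(z,z')\le\tfrac1{20}.
\]
\end{theorem}

Theorem \ref{thm:intro} is the case in which each $\nu_a$ is a multiple of $(2-\s)|y|^{-n-\s}dy$.

\section{Proof of the Main Theorem}\label{sec:main}

Truncating the solution and freezing the coefficients at a point will lead to the following situation. Put $e(z):=d(z,0)^\alpha$.

\begin{definition}
A continuous function $u$ on $\R^n\times[-\frac18,\frac18]$ is a \emph{normalized solution} if
\begin{equation}\label{eq:H1}
|u|\le1,\qquad|D_\tau u|\le1\ \text{ for all }\tau,\qquad N_\s u\le1,
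\end{equation}
and if there are $L_a\in\cL_\s$ and constants $|c_a|\le1$ such that
\begin{equation}\label{eq:H2}
\begin{split}
u(z)&\ge\sup\E\Big[u(Z_S)+\int_0^S(c_{a_s}-e(Z_s))\,ds\Big],\\
u(z)&\le\sup\E\Big[u(Z_S)+\int_0^S(c_{a_s}+e(Z_s))\,ds\Big]
\end{split}
\end{equation}
whenever $-\frac18\le t-S<t\le\frac18$. The suprema are over all strategies, and $Z_0=z$.
\end{definition}

The bounds \eqref{eq:H1} have the following consequences. If $\rho\le1$, $|y|,|y'|\le\rho$ and $0\le\tau\le\rho^\s$, then
\begin{gather}
|G(z;y,\tau)|\le C\rho^\s,\qquad|G(z;y,\tau)-G(z';y,\tau)|\le C\big(\rho\,d(z,z')\big)^{\s/2},\label{eq:Gz}\\
|G(z;y,\tau)-G(z;y',\tau)|\le C\big(\rho|y-y'|\big)^{\s/2},\qquad|G(z;y,\tau)-G(z;0,\tau)|\le|y|^\s.\label{eq:Gy}
\end{gather}
Indeed, the first and last bounds are immediate. The other two follow from Lemma \ref{lem:interp}, because $G$ is Lipschitz in $t$ and its second differences of step $h$, in $x$ or in $y$, are at most $C|h|^\s$. For $|y|>1$, the same argument gives \eqref{eq:Gz} with $\rho=1$.

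Most of this section is devoted to the next statement. Its two parts exclude concave and convex corners in time, respectively.

\begin{proposition}\label{prop:key}
Let $u$ be a normalized solution and $\lambda:=\alpha/8$. For all $r>0$ smaller than a universal constant:
\begin{enumerate}
\item[(a)] $u(0,r)+u(0,-r)-2u(0,0)\ge-Cr^{1+\kappa}$;
\item[(b)] there is $\tau\in[r^{1-\lambda/2},r^{1-\lambda}]$ such that $D_ru(0)\le D_\tau u(0)+C\omega_\s(r)$.
\end{enumerate}
\end{proposition}

Until the proposition is proved, we fix $u$ and a small $r$, and put
\[
S:=r^{1-\lambda},\qquad\ell:=\log(1/r),\qquad\bar e:=e+S^{\alpha/\s}.
\]
We call a number \emph{dyadic} if it equals $2^ir$ for an integer $i\ge0$. We also fix a strategy which attains the second supremum in \eqref{eq:H2}, for $z=0$ and this $S$, up to an error $r^2$. From now on $Z_s$ is its trajectory started at the origin. We have $e(z+h)\le C\bar e(z)$ for $h\in\cC_{2S}(0)$. By \eqref{eq:exit}, for $s\le S$,
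\begin{equation}\label{eq:ebar}
\cP^a_se\le C\bar e,\qquad\E\bar e(Z_s)\le CS^{\alpha/2}\le Cr^{2\lambda}.
\end{equation}
Since $Sr^{2\lambda}=r^{1+\lambda}$, it follows that
\begin{equation}\label{eq:optimal}
u(0)\le\E\Big[u(Z_S)+\int_0^Sc_{a_s}ds\Big]+Cr^{1+\lambda}.
\end{equation}

\subsection{Estimates along an Almost Optimal Trajectory}

The first lemma is the probabilistic form of a fact which also underlies the Evans--Krylov theorem: increments of a solution of a convex equation are supersolutions of the linearized equation.

\begin{lemma}[Increments]\label{lem:shift}
Let $h\in\cC_{2S}(0)$ and $W_s:=u(Z_s+h)-u(Z_s)$. For any times $0\le s_1\le\dots\le s_k\le S$,
\[
\sum_{l<k}\E\Big[\big(\E[W_{s_{l+1}}-W_{s_l}\mid\cF_{s_l}]\big)^+\Big]\le Cr^{1+\lambda}.
\]
In particular $\E W_s\le W_0+Cr^{1+\lambda}$ for $s\le S$, and
\begin{equation}\label{eq:sub}
D_ru(0)\le\E D_ru(Z_s)+Cr^\lambda .
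\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:H2}, used with constant controls on each step of the strategy, shows that
\[
U^h_s:=u(Z_s+h)+\int_0^s\big(c_{a_{s'}}-e(Z_{s'}+h)\big)ds'
\]
is a supermartingale. By \eqref{eq:ebar} and \eqref{eq:optimal}, $U^0_0-\E U^0_S\le Cr^{1+\lambda}$. Now
\[
W_s=U^h_s-U^0_s+\int_0^s\big(e(Z_{s'}+h)-e(Z_{s'})\big)ds'.
\]
The conditional increments of $U^h$ are non-positive and those of $-U^0$ are non-negative. So the sum in the statement is at most $U_0^0-\E U^0_S+\E\int_0^Se(Z_s+h)\,ds\le Cr^{1+\lambda}$. For \eqref{eq:sub}, take $h=(0,-r)$.
\end{proof}

We measure how far $u$ is from solving the linear equation with index $a$ by
\begin{gather*}
\Theta^a_T(z):=u(z)-\cP^a_Tu(z)-Tc_a=-\int G(z;y,T)\,\mu^a_T(dy)-Tc_a,\\
\Delta_T(z,a):=T^{-1}\sup\big\{|\Theta^a_{T'}(z')|:z'\in\cC_T(z),\ 0<T'\le T\big\}.
\end{gather*}
By \eqref{eq:H2} and \eqref{eq:ebar},
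\begin{equation}\label{eq:super}
\Theta^a_T\ge-\int_0^T\cP^a_se\,ds\ge-CT\bar e\qquad\text{for every $a$ and }T\le S.
\end{equation}

\begin{lemma}[Linearization at Typical Times]\label{lem:linear}
For $r\le T\le s_*\le S$,
\[
\frac1{s_*}\int_0^{s_*}\E\Delta_T(Z_s,a_s)\,ds\le C(T/s_*)^\kappa .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H1}, $\theta_a:=u_t-L_au-c_a$ is a function bounded by a universal constant, and $\Theta^a_T=\int_0^T\cP^a_s\theta_a\,ds$ as distributions. So $\Delta_T\le C$, and we may assume that $s_*/T$ is large. Letting $T\to0$ in the first inequality of \eqref{eq:super} gives $\theta_a+e\ge0$ almost everywhere.

For $r\le U\le S$, let $F_U(z,a)$ be the average of $\theta_a+e$ over $\cC_U(z)$. Choose a smooth probability density $\eta$, even in $x$ and supported in $\cC_{2U}(0)$, with $\eta\ge c/|\cC_U|$ on $\cC_U(0)$. By \eqref{eq:H1}, $w:=u*\eta$ satisfies $|w-u|\le CU$. By \eqref{eq:dynkin} and \eqref{eq:optimal},
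\[
\E\int_0^S(\theta_{a_s}*\eta)(Z_s)\,ds=w(0)-\E w(Z_S)-\E\int_0^Sc_{a_s}ds\le CU.
\]
The contribution of $e*\eta$ is at most $Cr^{1+\lambda}$. Since $\theta_a+e\ge0$, we obtain
\begin{equation}\label{eq:F}
\E\int_0^SF_U(Z_s,a_s)\,ds\le CU.
\end{equation}

Next we bound $\Delta_T(z,a)$ in terms of $F_{HT}(z,a)$, for $16\le H\le s_*/T$. Let $z'\in\cC_T(z)$ and $T'\le T$. By \eqref{eq:Gz} and \eqref{eq:exit},
\[
|\Theta^a_{T'}(z')-\Theta^a_{T'}(z'')|\le CT^{1/2}d(z',z'')^{\s/2}.
\]
So $\Theta^a_{T'}(z')$ differs by at most $CTH^{-1/2}$ from its average over $\cC_{T/H}(z')$. This average equals
\[
\int_0^{T'}\!\!\int\Big(\text{average of $\theta_a$ over }\cC_{T/H}\big(z'+(y,-s)\big)\Big)\mu^a_s(dy)\,ds.
\]
If $|y|\le\frac12(HT)^{1/\s}$, the small cylinder lies in $\cC_{HT}(z)$, and the integrand is at most $H^{2+2n/\s}F_{HT}(z,a)$. The remaining $y$ have measure at most $C/H$. Together with the lower bound \eqref{eq:super}, this gives
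\[
\Delta_T(z,a)\le C\big(H^{-1/2}+H^{2+2n/\s}F_{HT}(z,a)+\bar e(z)\big).
\]
By \eqref{eq:F} and \eqref{eq:ebar}, the quantity in the statement is at most $C(H^{-1/2}+H^{3+2n/\s}T/s_*+r^{2\lambda})$. We have $r^\lambda\le T/s_*$, so it suffices to take $H$ to be a small power of $s_*/T$.
\end{proof}

The next lemma contains the smoothing in time of degenerate linear equations. It uses the binomial argument for lazy random walks, familiar from the zero--two law \cite{OS}.

\begin{lemma}[No Corners at Typical Times]\label{lem:corner}
There is a universal $\kappa_0\in(0,1)$ such that, for $r\le\tau\le s_*\le S$,
\[
\frac1{s_*}\int_0^{s_*}\E\sup\Big\{\frac{|\delta_\tau^2u(z')|}\tau:z'\in\cC_{\tau(s_*/\tau)^{\kappa_0}}(Z_s)\Big\}\,ds\le C(\tau/s_*)^\kappa .
\]
If $\tau$ is dyadic, the same bound holds for the average of $\E|D_ru-D_\tau u|(Z_s)$.
\end{lemma}

\begin{proof}
Again we may assume that $s_*/\tau$ is large. Fix $a$ and an integer $k\ge1$, and put $\e:=k^{-1/(2n)}$ and $p:=c_0\e^n$. By \eqref{eq:ball} we can write $P^a_\tau=pP'+(1-p)P''$. Here $P'$ and $P''$ are convolutions with probability measures, the first of which is carried by $B_{\e\tau^{1/\s}}$. With $b_k(i):=\binom ki(1-p)^ip^{k-i}$,
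\[
P^a_{(k+1)\tau}-P'P^a_{k\tau}=\sum_i\big(b_{k+1}(i)-b_k(i)\big)(P'')^i(P')^{k+1-i}.
\]
We have $b_{k+1}(i)-b_k(i)=(1-p)(b_k(i-1)-b_k(i))$, and $b_k$ is unimodal. So the absolute values of the coefficients add up to at most $2\max_ib_k(i)\le C(pk)^{-1/2}\le Ck^{-1/4}$.

Let $z'=(x',t')\in\cC_{k\tau}(z)$ and $g:=D_\tau u(\cdot,t'-(k+1)\tau)$. Then $|g|\le1$, and $|P'g-g|\le C\e^{\s/2}$ by \eqref{eq:Gz}. Hence $|P^a_{(k+1)\tau}g-P^a_{k\tau}g|\le Ck^{-\kappa}$. By the definition of $\Theta$,
\begin{align*}
D_\tau u(x',t')&=P^a_{(k+1)\tau}g(x')+D_\tau\Theta^a_{(k+1)\tau}(x',t'),\\
D_\tau u(x',t'-\tau)&=P^a_{k\tau}g(x')+D_\tau\Theta^a_{k\tau}(x',t'-\tau).
\end{align*}
Subtracting, we get $|\delta^2_\tau u(z')|/\tau\le Ck^{-\kappa}+Ck\Delta_{4k\tau}(z,a)$. We apply this with $z=Z_s$, $a=a_s$ and $k=\lceil(s_*/\tau)^{\kappa_0}\rceil$. If $\kappa_0$ is small, Lemma \ref{lem:linear} gives the first claim. The second follows by summing \eqref{eq:dyadic} over the dyadic scales between $r$ and $\tau$.
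\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(a)]
Lemma \ref{lem:shift} with $h=(0,\pm r)$ gives, for every $s\le S$,
\[
\delta_r^2u(0,r)\ge\E\,\delta^2_ru\big(Z_s+(0,r)\big)-Cr^{1+\lambda}.
\]
Average over $s\in[0,S]$ and use Lemma \ref{lem:corner} with $\tau=r$ and $s_*=S$.
\end{proof}

\subsection{Back to the Starting Point}

By \eqref{eq:sub} and Lemma \ref{lem:corner}, $D_ru(0)$ is essentially bounded by $\E D_\tau u(Z_s)$ for typical $s\gg\tau$. To prove (b) we must bound this expectation by $D_\tau u(0)$, which is the reverse of the inequality in Lemma \ref{lem:shift}. We first dispose of the long jumps.

\begin{lemma}[Tails]\label{lem:tails}
Let $\tau=\rho^\s$, $H\ge1$ and $H\rho\le R\le1$. For all $a,z,z'$,
\begin{multline*}
\frac1\tau\int_{|y|>H\rho}|G(z;y,\tau)-G(z';y,\tau)|\,\mu^a_\tau(dy)\\
\le C\Big(H^{-\s}+\Big(\frac{d(z,z')}R\Big)^{\s/2}+(2-\s)\int_\rho^R\big(m(z,\varrho)+m(z',\varrho)\big)\frac{d\varrho}\varrho\Big).
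\end{multline*}
\end{lemma}

\begin{proof}
Write $d=d(z,z')$. The integrand is at most $2\tau+|\delta u(z;y)-\delta u(z';y)|$. By \eqref{eq:exit}, the term $2\tau$ contributes at most $CH^{-\s}$. By \eqref{eq:Gz}, the other term contributes at most $Cd^{\s/2}$ on $\{|y|>1\}$.

Consider a shell $\varrho/2<|y|\le\varrho$ with $\varrho=2^{-i}\in(H\rho,1]$. By \eqref{eq:tail} and \eqref{eq:Gz}, it contributes at most
\[
C\big((2-\s)+\tau\varrho^{-\s}\big)\min\big(m(z,\varrho)+m(z',\varrho),\ (d/\varrho)^{\s/2}\big).
\]
Since $m\le1$, the terms with the factor $\tau\varrho^{-\s}$ add up to at most $CH^{-\s}$. In the others, we use the second entry of the minimum if $\varrho>R/2$. If $\varrho\le R/2$ we use the first entry, together with
\begin{equation}\label{eq:mono}
m(z,\varrho)\le C\int_\varrho^{2\varrho}m(z,\varrho')\frac{d\varrho'}{\varrho'}.
\end{equation}
This last inequality holds because $\varrho^\s m(z,\varrho)$ is non-decreasing.
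\end{proof}

Part (b) of Proposition \ref{prop:key} follows at once from the next two lemmas.

\begin{lemma}[Orders away from Two]\label{lem:away}
If $(2-\s)\ell\ge\log\ell$, then there is $\tau\in[r^{1-\lambda/2},S]$ with
\[
D_ru(0)\le D_\tau u(0)+C\big((2-\s)\ell\big)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $q$ be a power of two with $(2-\s)\ell\le q<2(2-\s)\ell$. Then $\log\ell\le q\le4\ell$. In particular $q$ is large and $r^\lambda\le1/q$.

\emph{Step 1: a range of scales at which $u$ is flat in space.} Let $|y|^\s\le S$ and $X_s:=\delta u(Z_s;y)$. Lemma \ref{lem:shift} with $h=(\pm y,0)$ gives
\[
\E X_s\le X_0+Cr^{1+\lambda},\qquad\E X_s^-\le\E X_S^-+Cr^{1+\lambda}.
\]
Therefore $\E|X_s|\le|X_0|+2\E|X_S|+Cr^{1+\lambda}$. Let $\bar m(z,\varrho)\le m(z,\varrho)$ be the average of $\varrho^{-\s}|\delta u(z;y)|$ over $y\in B_\varrho$. For $r\le\varrho^\s\le S$ and every $s\le S$, we have shown that
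\[
\E\bar m(Z_s,\varrho)\le b(\varrho):=m(0,\varrho)+2\E m(Z_S,\varrho)+Cr^{1+\lambda}\varrho^{-\s}.
\]
The function $b$ does not depend on $s$. By \eqref{eq:H1}, its integral against $d\varrho/\varrho$ over this range is at most $C/(2-\s)$.

The interval $[r^{1-\lambda/2},S]$ contains at least $c\ell/\log q$ non-overlapping intervals $[\tau,q^3\tau]$ with $\tau$ dyadic. So we can fix one of them for which, with $\rho:=\tau^{1/\s}$ and $R:=(q^3\tau)^{1/\s}$,
\[
\int_\rho^Rb(\varrho)\frac{d\varrho}\varrho\le\frac{C\log q}q.
\]
By \eqref{eq:Gy}, the functions $y\mapsto\varrho^{-\s}\delta u(z;\varrho y)$ are uniformly H\"older continuous on $B_1$. Thus $m\le C\bar m^\kappa$, and Jensen's inequality yields
\begin{equation}\label{eq:window}
\int_\rho^R\E m(Z_s,\varrho)\frac{d\varrho}\varrho\le Cq^{-\kappa}\qquad\text{for every }s\in[0,S].
\end{equation}

\emph{Step 2: the shape of $u$ at a typical time.} We apply Lemmas \ref{lem:linear} and \ref{lem:corner} with $s_*=q^2\tau$, the latter at all dyadic scales up to $q\tau$, and sum the estimates. By \eqref{eq:dyadic}, there is a time $s\le q^2\tau$ such that
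\begin{equation}\label{eq:good}
\E\Big[\Delta_\tau(Z_s,a_s)+|D_ru-D_\tau u|(Z_s)+\sup_{\cC_{q^{\kappa_0}\tau}(Z_s)}|D_\tau u-D_{q\tau}u|\Big]\le Cq^{-\kappa}.
\end{equation}
Put $v:=D_\tau u(Z_s)$, so that $|v|\le1$, and let $1\le H^\s\le q^{\kappa_0}$. We use the identity
\[
\frac{G(z;y,\tau)}\tau=\frac{\delta u(z;y)}{2\tau}-\frac{D_\tau u(x+y,t)+D_\tau u(x-y,t)}2
\]
at $z=Z_s$, for $|y|\le H\rho$. The first term on the right has absolute value at most $H^\s m(Z_s,H\rho)$, which is controlled by \eqref{eq:mono} and \eqref{eq:window}. In the second term, \eqref{eq:good} lets us replace $D_\tau u$ by $D_{q\tau}u$. By \eqref{eq:Gz}, the latter varies by at most $CH^{\s/2}q^{-1/2}$ over a distance $H\rho$. Hence
\[
\E\sup_{|y|\le H\rho}\big|\tau^{-1}G(Z_s;y,\tau)+v\big|\le CH^2q^{-\kappa}.
\]
Let $T^a(z):=\tau^{-1}\int_{|y|>H\rho}G(z;y,\tau)\,\mu^a_\tau(dy)$. By Lemma \ref{lem:tails}, \eqref{eq:exit} and \eqref{eq:window},
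\[
\E|T^{a_s}(Z_s)-T^{a_s}(0)|\le C(H^{-\s}+q^{-\kappa}).
\]
Take $H$ to be a small power of $q$. Then the last two errors, the error in \eqref{eq:good}, $r^\lambda$ and $\mu^a_\tau(\{|y|>H\rho\})$ are all bounded by a single number $\vartheta=Cq^{-\kappa}$.

\emph{Step 3: conclusion.} We have $\E|\Theta^{a_s}_\tau(Z_s)|\le\tau\vartheta$. By Step 2 and the formula for $\Theta$ in terms of $G$, this gives $\E|v-T^{a_s}(0)-c_{a_s}|\le C\vartheta$. So there is a deterministic index $a$ with
\[
T^a(0)+c_a\ge\E v-C\vartheta.
\]
Put $\phi(y):=\tau^{-1}G(0;y,\tau)+\E v$. For this index, \eqref{eq:super} at the origin gives
\[
\int_{|y|\le H\rho}\phi\,d\mu^a_\tau\le C\vartheta.
\]
On the other hand, $G(0;y,\tau)\ge\E G(Z_s;y,\tau)-Cr^{1+\lambda}$ by Lemma \ref{lem:shift}. So $\phi\ge-C\vartheta$ for $|y|\le H\rho$, by Step 2. It follows that $\int_{B_{\e\rho}}\phi\,d\mu_\tau^a\le C\vartheta$ for every $\e\le1$. By \eqref{eq:ball} and \eqref{eq:Gy},
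\[
\E v-D_\tau u(0)=\phi(0)\le\e^\s+C\vartheta\e^{-n}.
\]
We take $\e$ to be a small power of $1/q$. Since $D_ru(0)\le\E v+C\vartheta$ by \eqref{eq:sub} and \eqref{eq:good}, the proof is complete.
\end{proof}

When $\s$ is close to $2$ there may be no flat scale, and the shape of $u$ near $Z_s$ may be correlated with $a_s$. We will use Hilbert's inequality \cite[Theorem 294]{HLP}. Applied to coordinates, it gives, for vectors in a real Hilbert space,
\begin{equation}\label{eq:hilbert}
\Big|\sum_{j\ne k}\frac{\langle\mathbf w_k,\mathbf X_j\rangle}{k-j}\Big|\le\pi\Big(\sum_k\|\mathbf w_k\|^2\Big)^{1/2}\Big(\sum_j\|\mathbf X_j\|^2\Big)^{1/2}.
\end{equation}
We use it in the same way as in the proof that triangular truncation of matrices is unbounded \cite{KP}.

\begin{lemma}[Orders Close to Two]\label{lem:close}
If $(2-\s)\ell<\log\ell$, then there is $\tau\in[r^{1-\lambda/2},S]$ with
\[
D_ru(0)\le D_\tau u(0)+C(\log\ell)^{-\kappa}.
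\]
\end{lemma}

\begin{proof}
\emph{Step 1: interlaced scales and times.} Let $q\in[\ell,2\ell)$ be a power of two and $J:=\lfloor\ell^{1/8}\rfloor$. Let $\tau_0\in[r^{1-\lambda/2},2r^{1-\lambda/2})$ be dyadic, and put $\tau_j:=q^{2j}\tau_0$ and $\rho_j:=\tau_j^{1/\s}$. For small $r$,
\begin{equation}\label{eq:short}
\tau_{J+1}\le S,\qquad(2-\s)\big(1+\log(\rho_{J+1}/\rho_0)\big)\le\ell^{-1/2}.
\end{equation}
For $k=1,\dots,J$, apply Lemmas \ref{lem:linear} and \ref{lem:corner} with $s_*=\tau_k/q$ at the scales $\tau_j$, $j<k$, and sum over $j$. We find times $s_k\in[\tau_k/(2q),\tau_k/q]$ such that
\begin{equation}\label{eq:good2}
\E\big[\Delta_{\tau_j}(Z_{s_k},a_{s_k})+|D_ru-D_{\tau_j}u|(Z_{s_k})\big]\le C\ell^{-\kappa}\qquad\text{for all }1\le j<k.
\end{equation}
The inequality \eqref{eq:super} holds for every index at every point. So we may use it at $Z_{s_j}$ with the \emph{later} control $a_{s_k}$. When we subtract it from \eqref{eq:good2} the constants $c_{a_{s_k}}$ cancel, and we get
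\begin{equation}\label{eq:pair}
\frac1{\tau_j}\E\int\big(G(Z_{s_j};y,\tau_j)-G(Z_{s_k};y,\tau_j)\big)\,\mu^{a_{s_k}}_{\tau_j}(dy)\le C\ell^{-\kappa}\qquad(j<k).
\end{equation}

\emph{Step 2: discretization.} Let $\e\in[1/\log\ell,\frac12]$, to be chosen later. For small $r$, any error of the form $C\e^{-C}\ell^{-\kappa}$ is less than $\e^{n+2}$. Define $H$ and $h$ by $H^{-\s}=(Hh)^{\s/2}=\e^{n+2}$. Take points $y_i\in B_{H+1}$, $1\le i\le i_*$, and smooth functions $\zeta_i\ge0$ supported in $B_h(y_i)$, such that $\sum\zeta_i\le1$ with equality on $\overline{B_H}$. We can do this with $i_*$ and the $C^{n+5}$ norms of the $\zeta_i$ bounded by $C\e^{-C}$. Put
\[
w^j_i(a):=\int\zeta_i(y/\rho_j)\,\mu^a_{\tau_j}(dy).
\]

These weights hardly depend on $j$. For $\s=2$ they do not depend on it at all. For $\s<2$, let $\nu$ be the measure of $L_a$. The image of $\mu^a_{\tau_j}$ under $y\mapsto y/\rho_j$ has Fourier transform $\exp(-\psi_j)$, where, by \eqref{eq:class} and \eqref{eq:moments},
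\[
\psi_j(\xi)=2\tau_j\int\Big(1-\cos\frac{\xi\cdot y}{\rho_j}\Big)d\nu=\rho_j^{\s-2}\int_{|y|\le\rho_j}(\xi\cdot y)^2d\nu+O\big((2-\s)(1+|\xi|^4)\big).
\]
Each dyadic shell between $\rho_1$ and $\rho_j$ adds at most $C(2-\s)|\xi|^2$ to the main term. Also $1-(\rho_1/\rho_j)^{2-\s}\le(2-\s)\log(\rho_j/\rho_1)$. So \eqref{eq:short} gives $|\psi_j-\psi_1|\le C\ell^{-1/2}(1+|\xi|^4)$. Since $\psi_j\ge0$, Fourier inversion yields $|w_i^j(a)-w^1_i(a)|\le C\e^{-C}\ell^{-1/2}$.

By \eqref{eq:ball}, the weights $w_i^1(a)$ with $|y_i|\le2\e$ add up to at least $p:=c_0\e^n$. Remove a total mass $p$ from them, proportionally, and place it at the new point $y_0:=0$. This defines weights $w_i(a)\ge0$, $0\le i\le i_*$, with
\[
\sum_iw_i(a)\le1,\qquad w_0(a)=p\quad\text{for every }a.
\]
Set $g^{ij}_k:=\tau_j^{-1}G(Z_{s_k};\rho_jy_i,\tau_j)$, so that $|g^{ij}_k|\le CH^\s$. We claim that
\begin{equation}\label{eq:discrete}
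\E\sum_{i=0}^{i_*}w_i(a_{s_k})\big(g^{ij}_j-g^{ij}_k\big)\le C\e^{n+\s}\qquad(j<k).
\end{equation}
Indeed, we pass from \eqref{eq:pair} to \eqref{eq:discrete} in four moves.
\begin{itemize}
\item Inserting the factor $\sum\zeta_i(y/\rho_j)$ costs $C\e^{n+2}$. This follows from Lemma \ref{lem:tails} with $R=\rho_{J+1}$, using \eqref{eq:exit}, \eqref{eq:short} and $m\le1$.
\item Replacing $y$ by $\rho_jy_i$ in the $i$th term costs $C(Hh)^{\s/2}=C\e^{n+2}$, by \eqref{eq:Gy}.
\item Replacing $w_i^j$ by $w_i^1$ costs $C\e^{-C}\ell^{-1/2}$.
\item Moving the mass $p$ to the origin costs $Cp\e^\s$, by \eqref{eq:Gy}.
\end{itemize}

\emph{Step 3: decorrelation.} Fix $i$ and $j$, and put $\beta_l:=\E[g^{ij}_l-g^{ij}_{l+1}\mid\cF_{s_l}]$ for $j\le l<J$. For $k\ge j$ we have the Doob decomposition
\[
g^{ij}_j-g^{ij}_k=\sum_{l=j}^{k-1}\beta_l-X^{ij}_k.
\]
We set $X^{ij}_k=0$ for $k\le j$. Then $(X^{ij}_k)_{1\le k\le J}$ is a martingale. By Lemma \ref{lem:shift}, $\sum_l\E\beta_l^-\le Cr^\lambda$. Since $\sum_l\E\beta_l\le CH^\s$, it follows that $\sum_l\E|\beta_l|\le CH^\s$. Dropping the upper indices,
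\[
\E X_J^2\le\sum_l\E(g_{l+1}-g_l)^2=\E g_J^2-\E g_j^2+2\sum_l\E[g_l\beta_l]\le CH^{2\s}.
\]

In the Hilbert space $L^2(\PP;\R^{i_*+1})$, consider
\[
\mathbf w_k:=\big(w_i(a_{s_k})\big)_i,\qquad\mathbf X_j:=\big(X_J^{ij}\big)_i.
\]
Then $\|\mathbf w_k\|\le1$ and $\|\mathbf X_j\|\le C\e^{-C}$. As $\mathbf w_k$ is $\cF_{s_k}$-measurable,
\[
\langle\mathbf w_k,\mathbf X_j\rangle=\E\sum_iw_i(a_{s_k})X^{ij}_k,
\]
and this vanishes for $k\le j$. So only the pairs $j<k$ contribute to \eqref{eq:hilbert}. Their weights satisfy $\sum_{1\le j<k\le J}(k-j)^{-1}\ge cJ\log J$, whereas the right-hand side of \eqref{eq:hilbert} is at most $CJ\e^{-C}$. Hence there are $j<k$ with
\[
\langle\mathbf w_k,\mathbf X_j\rangle\le C\e^{-C}/\log\ell.
\]

\emph{Step 4: conclusion.} For this pair we insert the Doob decomposition in \eqref{eq:discrete}. The martingale parts contribute $-\langle\mathbf w_k,\mathbf X_j\rangle$. The sums $\sum_l\beta_l$ with $i\ge1$ contribute at least $-Ci_*r^\lambda$. The one with $i=0$ has the deterministic weight $p$, so it contributes exactly $p\,\E(g_j^{0j}-g_k^{0j})$. Dividing by $p$,
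\[
\E D_{\tau_j}u(Z_{s_k})-\E D_{\tau_j}u(Z_{s_j})=\E\big(g_j^{0j}-g_k^{0j}\big)\le C\e^\s+C\e^{-C}/\log\ell.
\]
We take $\e$ to be a small power of $1/\log\ell$, so that the right-hand side is at most $C(\log\ell)^{-\kappa}$. By \eqref{eq:sub} and \eqref{eq:good2}, $D_ru(0)\le\E D_{\tau_j}u(Z_{s_k})+C\ell^{-\kappa}$. Finally, since $s_j\le\tau_j/q$, \eqref{eq:Gz} and \eqref{eq:exit} give $\E D_{\tau_j}u(Z_{s_j})\le D_{\tau_j}u(0)+Cq^{-1/2}$. The lemma follows with $\tau=\tau_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

\emph{Step 1: truncation.} As in \cite{CK}, we cut off the solution and move its tail to the right-hand side. Let $\chi\in C_c^\infty(B_{7/8})$ equal $1$ on $B_{3/4}$, with $0\le\chi\le1$, and put $v:=\chi u$. Then
\[
\delta v(x;y)=\chi(x)\delta u(x;y)+u(x)\delta\chi(x;y)+\sum_\pm\big(\chi(x\pm y)-\chi(x)\big)\big(u(x\pm y)-u(x)\big).
\]
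By Lemma \ref{lem:interp}, the last two terms are bounded by $CM|y|^{1+\s/2}$ for $|y|\le1$. For $\s<2$ we have $(2-\s)\int_0^1\varrho^{-\s/2}d\varrho=2$. Hence $N_\s v\le CM$ in all of $\R^n\times(-1,1)$.

\emph{Step 2: freezing the coefficients.} Fix $z_0\in B_{1/2}\times(-\frac34,\frac34)$, and put
\[
L_a:=L_{a,z_0},\qquad c_a:=f_a(z_0)+L_a(u-v)(z_0),\qquad I_0v:=\sup_a(L_av+c_a).
\]
Then $|c_a|\le CM$. For $z\in B_{5/8}\times(-1,1)$, the quantity $L_a(u-v)(z)$ involves only $|y|\ge\frac18$, so it is H\"older continuous in $z$. Using also \eqref{eq:abs} and the continuity of the coefficients, we get $|Iu-I_0v|\le CMd(\cdot,z_0)^\alpha$ in this set (almost everywhere if $\s=2$). Outside this set, $d(\cdot,z_0)\ge\frac18$, while $v_t$ and $I_0v$ are bounded by $CM$. We claim that, in the viscosity sense,
\begin{equation}\label{eq:frozen}
|v_t-I_0v|\le CMd(\cdot,z_0)^\alpha\qquad\text{in }\R^n\times(-1,1).
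\end{equation}

Let $\s<2$, and let a test function $\varphi\ge v$ touch $v$ at $z$. Then $I_0\varphi(z)\ge I_0v(z)$ and $|\varphi_t(z)|\le M$, which suffices if $x\notin B_{5/8}$. If $x\in B_{5/8}$, we test the equation with the function equal to $\varphi$ near $z$ and to $u$ elsewhere. We then shrink the neighborhood. By \eqref{eq:abs} the integrals converge uniformly in $a$, and we obtain $\varphi_t(z)\le Iu(z)$. This proves one inequality in \eqref{eq:frozen}, and the other is symmetric.

If $\s=2$, we use a standard consequence of the maximum principle of Bony, Krylov and Tso \cite{Li,Tso}. For functions with bounded $u_t$ and $D^2u$, a degenerate parabolic inequality with continuous coefficients holds in the viscosity sense if and only if it holds almost everywhere. This gives \eqref{eq:frozen} in this case as well.

By \eqref{eq:frozen} and Lemma \ref{lem:DP}, $v(z_0+\cdot)/(CM)$ is a normalized solution for every such $z_0$. From now on we divide $u$, $v$ and $f_a$ by $CM$.

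\emph{Step 3: the time derivative.} Fix $x\in B_{1/2}$ and let $\phi(t):=u(x,t)$, $|t|<\frac34$. By Proposition \ref{prop:key}(a), Lemma \ref{lem:convex} applies to $\phi$. Let $|t|<\frac58$ be a point of differentiability and let $r$ be small. Let $\tau$ be given by Proposition \ref{prop:key}(b) at the point $(x,t+r)$. Any positive power of $r$ is bounded by $C\omega_\s(r)$, and $r/\tau\le r^{\lambda/2}$. Therefore
\begin{align*}
D_r\phi(t)-Cr^\kappa\le\phi'(t)&\le D_r\phi(t+r)+Cr^\kappa\le D_\tau\phi(t+r)+C\omega_\s(r)\\
&\le D_\tau\phi(t)+2r/\tau+C\omega_\s(r)\le D_r\phi(t)+C\omega_\s(r).
\end{align*}
So the continuous functions $D_r\phi$ converge to $\phi'$ in $L^\infty$. Thus $\phi$ is continuously differentiable, and $|u_t-D_ru|\le C\omega_\s(r)$ at every point of $Q'$. By \eqref{eq:Gz}, for $z,z'\in Q'$ and $d=d(z,z')$,
\[
|u_t(z)-u_t(z')|\le C\omega_\s(r)+C(d^\s/r)^{1/2}.
\]
If $d$ is small, we take $r=d^{\s/2}$. Otherwise the estimate follows from $|u_t|\le1$. \qed

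\section{Applications}\label{sec:app}

\subsection{An Evans--Krylov Estimate for Degenerate Equations}

In this subsection $\s<2$, and the constants may also depend on $\s$. An upper index $r$, as in $L^r$ or $I^r$, means that the integrals are restricted to $|y|>r$. We show that for a semiconvex solution the short jumps are uniformly negligible in $Iu$. No such claim is made for the individual terms $L_{a,z}u$.

\begin{theorem}\label{thm:EK}
In the setting of Theorem \ref{thm:main}, let $\s<2$, and assume also that $\delta u(z;y)\ge-M|y|^2$ for $z\in Q$ and $|y|\le1$. Then
\begin{equation}\label{eq:EK}
|u_t-I^ru|\le CM\omega_*(r)\qquad\text{in }Q',\quad\text{for }0<r\le\tfrac1{20}.
\end{equation}
Consequently:
\begin{enumerate}
\item $u_t=Iu$ at every point of $Q'$, and $u_t$ has the modulus of continuity $CM\omega_*$ there.
\item Suppose that $\nu_0$ is a non-negative measure with $\nu_0\le K_a(z,\cdot)\nu_a$ for all $a$ and $z$. Then
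\[
\int_{|y|\le r}|\delta u(z;y)|\,\nu_0(dy)\le CM\omega_*(r)\qquad\text{for }z\in Q',
\]
and $L_0u:=\int\delta u(\cdot\,;y)\,\nu_0(dy)$ has the modulus of continuity $CM\omega_*$ in $Q'$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $r$ is small. By Section \ref{ss:proof}, it suffices to prove \eqref{eq:EK} at the origin for a normalized solution $u$, with $I^ru=\sup_a(L_a^ru+c_a)$. Near the origin we know that $\delta u\ge-|y|^2$ for small $y$, that $u_t$ is continuous, and that Lemma \ref{lem:convex} applies in time.

We saw in the proof of Lemma \ref{lem:linear} that $u_t\ge L_au+c_a-e$ almost everywhere. By semiconvexity and \eqref{eq:moments}, $u_t\ge L_a^ru+c_a-e-Cr^{2-\s}$ almost everywhere near the origin. All these terms are continuous, so $u_t(0)\ge I^ru(0)-Cr^{2-\s}$.

For the opposite bound, let $w:=u(\cdot,0)$ and $\tilde m(\varrho):=m(0,\varrho)+\varrho^{2-\s}$. By semiconvexity there is $p\in\R^n$ such that $\Phi(y):=w(y)-w(0)-p\cdot y\ge-|y|^2/2$ near $0$. Since $\Phi(y)=\delta w(0;y)-\Phi(-y)$, we get
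\begin{equation}\label{eq:Phi}
\sup_{B_\varrho}|\Phi|\le\varrho^\s\tilde m(\varrho)\qquad\text{for small }\varrho.
\end{equation}
Let $\ell=\log(1/r)$. Because $\int_0^1\tilde m\,d\varrho/\varrho\le C$, we can choose $R$ such that, with $R_1:=\ell^{1/\s}R$ and $R_2:=\ell^{3/\s}R$,
\[
[R,12R_2]\subset[r,\sqrt r],\qquad\int_R^{12R_2}\tilde m(\varrho)\frac{d\varrho}\varrho\le C\frac{\log\ell}\ell=C\omega_*(r).
\]
As in \eqref{eq:mono}, the sum of $\tilde m(3\varrho)$ over $\varrho=2^iR\in[R,2R_2]$ is then at most $C\omega_*(r)$.

Let $\tau:=R^\s$, and let $\varphi$ be the convolution of $w$ with a standard even mollifier supported in $B_R$. Put
\[
\mathcal E(x):=\tau^{-1}|w(x)-\varphi(x)|+\sup_a|L_a\varphi(x)-L_a^{R_2}w(0)|.
\]
By \eqref{eq:H1}, $\mathcal E\le C$ everywhere. Now let $|x|\le\varrho$, where $\varrho=2^iR\in[R,2R_1]$. By \eqref{eq:Phi},
\[
|w-\varphi|(x)\le C\varrho^\s\tilde m(3\varrho),\qquad|\delta\varphi(x;y)|\le C\varrho^\s\tilde m(3\varrho)\min\big(1,|y|^2/R^2\big)\quad\text{for }|y|\le\varrho.
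\]
Using \eqref{eq:Phi} on each dyadic shell, we see that the range $\varrho<|y|\le R_2$ contributes at most $C\omega_*(r)$ to $|L_a\varphi(x)|$. By \eqref{eq:Gz}, $|L_a^{R_2}\varphi(x)-L_a^{R_2}w(0)|\le C(R_1/R_2)^{\s/2}=C/\ell$. Altogether,
\[
\mathcal E(x)\le C(\varrho/R)^\s\tilde m(3\varrho)+C\omega_*(r).
\]
For any strategy and $s\le\tau$, \eqref{eq:exit} gives $\PP(|Y_s|>\varrho/2)\le C(R/\varrho)^\s$ and $\PP(|Y_s|>R_1)\le C/\ell$. Summing over the shells, we obtain $\E\,\mathcal E(Y_s)\le C\omega_*(r)$.

We now use the second inequality in \eqref{eq:H2} with $z=(0,\tau)$ and $S=\tau$, and apply \eqref{eq:dynkin} to $\varphi$. This gives
\[
D_\tau u(0,\tau)\le I^{R_2}u(0)+C\omega_*(r)+C\tau^{\alpha/\s}.
\]
By Lemma \ref{lem:convex}, $u_t(0)\le D_\tau u(0,\tau)+C\tau^\kappa$. By semiconvexity, $I^{R_2}u(0)\le I^ru(0)+CR_2^{2-\s}$. This proves \eqref{eq:EK}.

We return to the original solution. By \eqref{eq:abs}, $I^ru\to Iu$ at each point as $r\to0$, so $u_t=Iu$. Moreover $|I^ru(z)-I^ru(z')|\le CMr^{-\s}d(z,z')^\alpha$. Taking $r=d(z,z')^{\alpha/(2\s)}$ proves (1).

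For (2), note that $\delta u+M|y|^2\ge0$. So for every $a$,
\[
\int_{|y|\le r}\big(\delta u(z;y)+M|y|^2\big)\,d\nu_0\le Iu(z)-\big(L^r_{a,z}u(z)+f_a(z)\big)+CMr^{2-\s}.
\]
The infimum over $a$ of the right-hand side is at most $CM\omega_*(r)$, by \eqref{eq:EK}. This proves the first claim in (2). The modulus of $L_0u$ follows as in (1).
\end{proof}

\subsection{The Cauchy Problem}

Let $\s<2$, and let $L_a\in\cL_\s$ have measures $\nu_a$. We say that the family is \emph{spanning} if there are a subspace $V\subset\R^n$ and a finite non-negative measure $\pi$ on $V\cap\partial B_1$ with the following properties. The support of $\pi$ spans $V$. Every $\nu_a$ is carried by $V$. Finally, for some indices $a_1,\dots,a_k$, in polar coordinates,
\[
\varrho^{-1-\s}d\varrho\,\pi(d\theta)\le\nu_{a_1}+\dots+\nu_{a_k}\qquad\text{on }B_1.
\]
Both families in Theorem \ref{thm:intro2} are spanning. In case (2), take $V=\R^n$. In case (1), let $V$ be the span of all the supports of the $\pi_a$. Finitely many of these supports already span $V$, and we let $\pi$ be the sum of the corresponding measures. So Theorem \ref{thm:intro2} is contained in the next statement.

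\begin{corollary}\label{cor:cauchy}
Let $\s<2$, let $\{L_a\}\subset\cL_\s$ be spanning, and let $g$, $f_a$ and $u$ be as in Theorem \ref{thm:intro2}. Then the integrals $L_au$ converge absolutely, and the conclusions of Theorem \ref{thm:EK} hold in $\R^n\times[t_1,t_2]$ whenever $0<t_1<t_2<T$. The constants depend on the family, the data, $T$, $t_1$ and $t_2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:DP},
\[
u(x,t)=\sup\E\Big[g(x+Y_t)+\int_0^tf_{a_s}(x+Y_s,t-s)\,ds\Big].
\]
The set of strategies does not depend on $x$. So $u$ is Lipschitz and semiconvex in $x$. By \eqref{eq:dynkin}, $|u(\cdot,h)-g|\le Ch$. Applying Lemma \ref{lem:DP} on the intervals $[h,t+h]$ and $[0,t]$, we see that $u$ is Lipschitz in time.

It follows from Lemma \ref{lem:DP} with constant controls that $L_au(\cdot,t)\le C$ in the sense of distributions, for every $a$ and $t$. Fix $z$, and choose $C$ so that $\phi(y):=\delta u(z;y)+C|y|^2$ is convex. This function is even and vanishes at $0$, so it is non-negative. Mollifying $u$ in $x$ and using Fatou's lemma, we get $\int_{B_1}\phi\,d\nu_a\le C$ for every $a$. Hence
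\[
\int_0^1\int\phi(\varrho\theta)\,\pi(d\theta)\,\frac{d\varrho}{\varrho^{1+\s}}\le C.
\]
The case $V=\{0\}$ is trivial. Otherwise, choose a basis of $V$ in the support of $\pi$, and small neighborhoods $U_i$ of its elements. For any choice of $\theta_i\in U_i$, the convex hull of the points $\pm\theta_i$ contains a fixed ball $B_c\cap V$. By convexity, $\sup_{B_{c\varrho}\cap V}\phi\le\sum_i\phi(\varrho\theta_i)$. Averaging over $\theta_i\in U_i$ with respect to $\pi$ gives
\[
\sup_{B_{c\varrho}\cap V}\phi\le C\int\phi(\varrho\theta)\,\pi(d\theta).
\]
Together with \eqref{eq:mono}, this bounds $N_\s$ of the restriction of $u$ to each affine space $x+V$, uniformly in $x$. In particular the integrals converge absolutely.

Trajectories started in $x+V$ stay there. Fix $z_0\in(x+V)\times(0,T)$, and set $c_a:=f_a(z_0)$. By Lemma \ref{lem:DP}, the restriction of $u$ becomes a normalized solution on $V$ after translating $z_0$ to the origin, dilating parabolically and dividing by a constant. The dilation and the constant can be chosen uniformly for times in a compact subset of $(0,T)$. Apart from semiconvexity, this is all that was used in Step 3 of Section \ref{ss:proof} and in the proof of \eqref{eq:EK}. So \eqref{eq:EK} holds in $\R^n\times[t_1,t_2]$. Since $u$ is Lipschitz in all the variables, (1) and (2) of Theorem \ref{thm:EK} follow as before.
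\end{proof}

\subsection{Examples}\label{ss:examples}

We end by showing what cannot be improved in Theorem \ref{thm:main} at the order $\s=2$.

\begin{example}[Convexity is needed]
In $\R^2$ let
\[
u(x,t):=\max_{1\le p\le2}\big(p|x|^2+tp^2/2\big).
\]
For $t<0$ the maximizer $p$ is the point of $[1,2]$ closest to $|x|^2/|t|$. For $t>0$ it is $p=2$. Almost everywhere,
\[
u_t=p^2/2,\qquad D^2u=2p\,\mathrm{Id}+\frac{4\,x\otimes x}{|t|}\,1_{\{0<-t<|x|^2<-2t\}}.
\]
Both are bounded, and the smallest eigenvalue of $D^2u$ is $2p$. So $u_t=\Psi(\lambda_{\min}(D^2u))$, where $\Psi(s):=\frac18\min(\max(s,2),4)^2$. This operator is Lipschitz and degenerate elliptic. However, $u_t(0,t)$ jumps from $\frac12$ to $2$ at $t=0$.
\end{example}

\begin{example}[The bound on $N_\s u$ is needed]
If $n\ge2$ and $\phi$ is smooth and concave, then $\phi(|x|^2+2t)$ solves the Bellman equation $u_t=\lambda_{\max}(D^2u)$. By stability, $u=-\big||x|^2+2t\big|$ is a locally Lipschitz viscosity solution. Its time derivative is discontinuous.
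\end{example}

\begin{example}[The modulus is not H\"older]
In the one-phase Stefan problem, the time integral $w$ of the temperature satisfies $\Delta w-w_t=1_{\{w>0\}}$ and $w,w_t\ge0$ in the region initially occupied by ice. It has locally bounded $w_t$ and $D^2w$, see \cite{CF}. The function $u=w-|x|^2/(2n)$ solves $u_t=\max(\Delta u,0)$.

For $n\ge3$, M.~Herrero and J.~Vel\'azquez \cite{HV} constructed radial solutions in which a ball of ice of radius $R(t)$ vanishes at a time $T$, and $R(t)^2/(T-t)$ decays like a negative power of $|\log(T-t)|$. For these, $w(x,T)\ge|x|^2/(2n)$ near the origin, while $w(x,t)=0$ for $|x|=R(t)$. So at such a point $x$, the derivative $w_t$ reaches $R(t)^2/(2n(T-t))$ at some time in $[t,T]$. Since $w_t(0,\cdot)$ vanishes before $T$, the function $u_t=w_t$ is not H\"older continuous at $(0,T)$.
\end{example}

\section{Appendix}

The first two lemmas are elementary. They use the dyadic iteration of \cite[Lemma 5.6]{CC}, which also plays a role in \cite{CK}.

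\begin{lemma}\label{lem:interp}
Suppose that $|g|\le A\rho^\s$ in $\overline{B_{2\rho}(x)}$, and that $|\delta g(x';h)|\le A|h|^\s$ for $|x'-x|\le\rho$ and $|h|\le\rho$. Then $|g(x+h)-g(x)|\le CA(\rho|h|)^{\s/2}$ for $|h|\le2\rho$.
\end{lemma}

\begin{proof}
Choose $k\ge0$ with $\rho<2^k|h|\le2\rho$, and iterate the identity
\[
g(x+h)-g(x)=\tfrac12\big(g(x+2h)-g(x)\big)-\tfrac12\delta g(x+h;h).
\]
This gives $|g(x+h)-g(x)|\le2^{1-k}A\rho^\s+A\sum_{i<k}2^{-i}(2^i|h|)^\s$. Now use $2^{-i}\le2^{-i\s/2}$ for $i\le k$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $\phi$ be continuous on an open interval, with $\phi(t+r)+\phi(t-r)-2\phi(t)\ge-Ar^{1+\kappa}$ whenever $t\pm r$ lie in the interval. Then, with $C=C(\kappa)$,
\[
D_\tau\phi(t)\le D_r\phi(t)+CA\tau^\kappa\qquad\text{for }0<r\le\tau.
\]
At points of differentiability, $D_\tau\phi(t)-CA\tau^\kappa\le\phi'(t)\le D_\tau\phi(t+\tau)+CA\tau^\kappa$.
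\end{lemma}

\begin{proof}
Subtract from $\phi$ its chord over $[t-\tau,t]$. If the difference has a positive maximum, apply the hypothesis at a maximum point, with step equal to the distance to the nearest endpoint. This shows that the maximum is at most $A\tau^{1+\kappa}$. Hence $D_\tau\phi(t)\le D_r\phi(t)+2A\tau^\kappa$ for $\tau/2\le r\le\tau$. Iterating gives the first claim. For the second, let $r\to0$, and apply the same argument to $\phi(-t)$.
\end{proof}

The last lemma is the dynamic programming principle. It is well known, and we include a proof because our index sets and measures are arbitrary. Mollifying a discrete solution to obtain a supersolution is an idea of Krylov \cite{Kr2}.

\begin{lemma}\label{lem:DP}
Let $\{L_a\}\subset\cL_\s$. Let $u$ and the $f_a$ be uniformly bounded and uniformly equicontinuous on $\R^n\times[t_0,t_0+S]$, and let $z=(x,t_0+S)$. If $u$ is a viscosity supersolution of $u_t=\sup_a(L_au+f_a)$ in $\R^n\times(t_0,t_0+S)$, then
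\[
u(z)\ge\sup\E\Big[u(Z_S)+\int_0^Sf_{a_s}(Z_s)\,ds\Big].
\]
If $u$ is a viscosity subsolution, the opposite inequality holds.
\end{lemma}

\begin{proof}
We first note that a subsolution $u$ can be compared, on any interval $[t',t'']$, with a classical supersolution $\varphi$ which is smooth and bounded with bounded derivatives. Let $\chi\ge0$ be smooth, with $\chi(0)=0$ and $\chi$ equal to a large constant outside $B_1$. Suppose that $u\le\varphi$ at time $t'$ but not at some later time. For small $\e$ and $\e'$, the function
\[
u-\varphi-\frac{\e}{t''-t}-\chi(\e'x)
\]
has a positive interior maximum. Testing there gives $\e/(t''-t')^2\le\sup_a\|L_a[\chi(\e'\cdot)]\|_\infty$. The right-hand side tends to $0$ with $\e'$, by the definition of $\cL_\s$, which is a contradiction. Supersolutions are treated in the same way.

Let $u$ be a supersolution and fix $a$. Compare $u$ with the solutions of $\varphi_t=L_a\varphi+f$ whose smooth data approximate those of $u$ and $f_a$ uniformly from below. This gives $u\ge\cP^a_Tu+\int_0^T\cP_s^af_a\,ds$. Hence $u(Z_s)+\int_0^sf_{a_{s'}}(Z_{s'})\,ds'$ is a supermartingale for every strategy, which proves the first claim.

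Let $u$ be a subsolution. Put $h:=S/k$ and $t_i:=t_0+ih$, and define
\[
v_0:=u(\cdot,t_0),\qquad v_{i+1}:=\sup_a\big(P^a_hv_i+hf_a(\cdot,t_i)\big).
\]
The $v_i$ are bounded and equicontinuous, uniformly in $h$. If $\omega$ is a common modulus of continuity of the $f_a$, then $\|v_{i+1}-v_i\|_\infty\le\|v_1-v_0\|_\infty+S\omega(h)$. By \eqref{eq:exit}, this tends to $0$ with $h$.

Let $\eta$ be a mollifier in $x$ at scale $\e$, and let $\varphi$ interpolate the functions $\varphi_i:=v_i*\eta$ linearly in time. We have $P_h^a\varphi_i=\varphi_i+hL_a\varphi_i+O_\e(h^2)$. Therefore, on each interval $(t_i,t_{i+1})$ and for every $a$,
\[
\varphi_t\ge L_a\varphi_i+f_a(\cdot,t_i)*\eta-C_\e h\ge L_a\varphi+f_a-o(1).
\]
Here $o(1)$ tends to $0$ uniformly when first $h\to0$ and then $\e\to0$. Comparison on the successive intervals yields $u(z)\le v_k(x)+o(1)$.

Finally, by equicontinuity we can choose almost maximizing indices in the definition of $v_{i+1}$ which are constant on the cubes of a fine grid. They define a strategy of step $h$. By \eqref{eq:exit} and the equicontinuity of the $f_a$, its expected reward is at least $v_k(x)-o(1)$.
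\end{proof}

\end{document}
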